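\documentclass[aps,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{physics}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\begin{document}
\title{An eternal discrete time crystal at the ultimate precision limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An all-to-all interaction can lock $N$ spins into a discrete time crystal (DTC) that revives exactly, however unevenly the spins are driven. This DTC measures the interaction strength with an uncertainty proportional to $N^{-3/2}$, whereas quantum mechanics allows $4/(N^2t)$ in a time $t$. Here, we close the gap by changing only the times at which the pulses arrive. We prove that no such DTC with one pulse per period can improve on $N^{-3/2}$ from a product state. With four pulses per period, the revival stays exact for arbitrary rotation angles and the uncertainty falls as $N^{-2}$. Once the overall pulse area is tuned, it approaches $4/(N^2t)$, including the prefactor. We further prove that one longer schedule approaches the same limit for an entire range of unknown, strongly inhomogeneous angles, without any tuning.
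\end{abstract}

\maketitle

A discrete time crystal (DTC) responds at a multiple of the period of its drive \cite{Khemani,Else}. Lyu, Choudhury, Lv, Yan and Zhou found that an all-to-all interaction at resonance makes this response exact, even when each spin is rotated by a different angle \cite{Lyu}. They also turned their DTC into a sensor of the interaction strength, with a quantum Fisher information (QFI) proportional to $N^3$ for uniform pulses. The general bound for this problem grows as $N^4$ \cite{Boixo07}. Later DTC sensors leave a similar gap. Ising chains with couplings graded as $j^\gamma$ reach about $N^{2\gamma+1}$ in simulations, against a bound of order $N^{2\gamma+2}$ \cite{Yousefjani24,Yousefjani26}. Recurrences that pass through cat states have been used for sensing in the kicked top \cite{Anand,Zou} and the central spin model \cite{Biswas}. They rely on uniform pulses of special angles, and the reported QFI grows as $N^2$.

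Two questions are thus left open. (1) Can a DTC start from a product state, revive exactly under arbitrarily inhomogeneous pulses, and still reach the ultimate precision? (2) Can it do so when nobody knows the rotation angles? We answer both in the affirmative.

We use the interaction and the pulses of Ref.~\cite{Lyu}. For an even number $N$ of spin-1/2s, with $\hbar=1$ and a constant dropped,
\begin{equation}
H=JL_z^2+\sum_m\delta(t-t_m)\sum_{i=1}^N\theta_iS_i^y ,\label{H}
\end{equation}
where $L_z=\sum_iS_i^z$. We call the list of angles $\theta_i$ a profile, and the list of times $t_m$ a schedule. All pulses have the same profile, and only the schedule is ours to design. Define
\begin{equation}
R=e^{-i\sum_i\theta_iS_i^y},\quad V(\tau)=e^{-i\tau L_z^2},\quad P=V(\pi).
\end{equation}
Times are measured in a unit $T$. At the resonance $JT=\pi$, waiting for $xT$ produces $V(\pi x)$. Since $L_z$ is an integer, $V$ is $2\pi$-periodic and $P=(-1)^{L_z}$ anticommutes with every $S_i^y$. Hence
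\begin{equation}
PRP=R^{-1}.\label{echo}
\end{equation}
The DTC of Ref.~\cite{Lyu} has $t_m=mT$ and rests on $(PR)^2=1$.

Let $I(t)$ be the QFI for $J$ at resonance. It bounds the uncertainty per run by $1/\sqrt I$ \cite{Braunstein}. Differentiating the propagator gives
\begin{equation}
\sqrt I=2\Delta G,\qquad G=\sum_j d_j\,U_j^\dagger L_z^2U_j.\label{G}
\end{equation}
Here $d_j$ is the duration of the $j$th interval between pulses, $U_j$ is the propagator up to any instant in that interval, and $\Delta G$ is the standard deviation in the initial state. The spectrum of $L_z^2$ has width $N^2/4$. Any initial state, ancillas and $J$-independent controls therefore obey \cite{Boixo07}
\begin{equation}
I\le I_{\max}=\left(\frac{N^2t}{4}\right)^2.\label{max}
\end{equation}
For a uniform angle $\theta$, Ref.~\cite{Lyu} obtains $I/I_{\max}\simeq\sin^2(2\theta)/N$.

This loss is unavoidable with one pulse per period. Consider any Ising Hamiltonian whose Floquet operator has a fixed power proportional to the identity, for an open set of profiles. We show in the Supplemental Material that the interaction must then act between pulses as $\prod_i\sigma_i^z$, up to a phase. A product state is thus again a product state at every pulse, and the all-to-all model satisfies
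\begin{equation}
I\le t^2N(N-1)^2.\label{barrier}
\end{equation}
The same argument limits the resonant chains of Refs.~\cite{Yousefjani24,Yousefjani26} to $O(t^2N^{2\gamma+1})$.

To pass this barrier, we apply four pulses per period and follow them by the waiting times
\begin{equation}
\tfrac12T,\qquad 2MT,\qquad \tfrac32T,\qquad T,\label{schedule}
\end{equation}
where $M\ge1$ is an integer. The period is $\mathcal T=(2M+3)T$. \emph{We prove that, for every even $N$ and every profile, the Floquet operator $F$ satisfies $F^2=1$ at resonance. Moreover, if all spins initially point up, then at every $t=2n\mathcal T$,}
\begin{equation}
\sqrt{\frac{I}{I_{\max}}}\ \ge\ \frac{2M-1}{2M+3}\left(1-\frac1N\right)(1-c^2),\label{main}
\end{equation}
\emph{where $c=N^{-1}\sum_i\cos2\theta_i$.} Thus $I$ grows as $t^2N^4$ whenever $|c|$ stays away from 1, already for $M=1$.

The revival follows from Eq.~(\ref{echo}). With $W=RV(\pi/2)R$,
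\begin{align}
F&=P\,R\,V(3\pi/2)\,R\,V(2\pi M)\,W\nonumber\\
&=R^{-1}V(-\pi/2)R^{-1}PW=W^{-1}PW.\label{F}
\end{align}
So $F^2=1$, and the quasienergies of $F$ form two equally large groups separated by $\pi/\mathcal T$. Every state returns after $2\mathcal T$, forever.

To see what happens in between, write $\ket0$ for the all-up state and $\ket k=R^k\ket0$. These product states have real amplitudes in the $z$ basis, and $P\ket k=s\ket{-k}$ with $s=(-1)^{N/2}$. Checking even and odd $L_z$ separately gives
\begin{equation}
V(\pm\pi/2)=e^{\mp i\pi/4}\,\frac{1\pm iP}{\sqrt2},\label{cat}
\end{equation}
the familiar rule by which twisting creates a cat state \cite{Yurke,Molmer}. It follows that
\begin{equation}
W\ket0=e^{-i\pi/4}\,\frac{\ket2+is\ket0}{\sqrt2}.\label{W0}
\end{equation}
The second pulse doubles the tilt of one branch and returns the other exactly to the pole, whatever the profile. The magnetizations $M_z=2L_z/N$ of the two branches have means $c$ and 1. At odd periods the return probability is
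\begin{equation}
|\!\bra0F\ket0\!|^2=\tfrac14\Big(1+\prod_i\cos2\theta_i\Big)^2 .
\end{equation}
For $\sum_i\sin^22\theta_i\gg1$, it alternates between 1 and nearly $1/4$.

We now derive Eq.~(\ref{main}). Since $F^2=1$, the generator for $2n$ periods is $n$ times that for two, so we take $t=2\mathcal T$. Let $\ket a=W^{-1}\ket2$ and $\ket b=W^{-1}\ket0$. Their overlap is real, so $\ket{\psi_\pm}=(\ket a\pm is\ket b)/\sqrt2$ are unit vectors. By Eq.~(\ref{W0}), $\ket{\psi_+}$ is the initial state up to a phase. For any Hermitian $X$,
\begin{equation}
\mathrm{Re}\bra{\psi_-}X\ket{\psi_+}=\tfrac12\big(\bra aX\ket a-\bra bX\ket b\big).
\end{equation}
Choosing $X=G-\bra{\psi_+}G\ket{\psi_+}$ and using the Cauchy--Schwarz inequality, we find
\begin{equation}
\sqrt I\ge\bra bG\ket b-\bra aG\ket a.\label{paths}
\end{equation}
It suffices to follow $\langle L_z^2\rangle$ along two paths, which Table~\ref{tab} lists.

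\begin{table}[b]
\caption{\label{tab}The two paths, obtained from Eqs.~(\ref{F}) and (\ref{cat}). Up to a phase, $k$ stands for $\ket k$ and $\{k,k'\}$ for $(\ket k-is\ket{k'})/\sqrt2$. States are taken at the end of the $T/2$ intervals and at the start of the others.}
\begin{ruledtabular}
\begin{tabular}{c|cccc|cccc}
$d_j/T$&$\frac12$&$2M$&$\frac32$&$1$&$\frac12$&$2M$&$\frac32$&$1$\\ \hline
$a$&$1$&$2$&$3$&$\{4,-2\}$&$-3$&$-2$&$-1$&$\{0,2\}$\\
$b$&$-1$&$0$&$1$&$\{2,0\}$&$-1$&$0$&$1$&$\{2,0\}$
\end{tabular}
\end{ruledtabular}
\end{table}

Let $E_k=\bra kL_z^2\ket k=E_{-k}$. All matrix elements $\bra kL_z^2\ket{k'}$ are real, so the state $\{k,k'\}$ has the expectation value $(E_k+E_{k'})/2$ exactly. Summing over the table,
\begin{equation}
\frac{\sqrt I}{T}\ge4M(E_0-E_2)+2(E_1-E_3)+\frac{E_0-E_4}{2}.\label{sum}
\end{equation}
The spins in $\ket k$ are independent, which gives
\begin{align}
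E_k&=\frac N4+\frac14\sum_{i\ne j}\cos k\theta_i\cos k\theta_j\nonumber\\
&=\frac N4+\frac{N(N-1)}4\,\overline{\cos k\phi}.
\end{align}
The bar averages over $\phi=\theta_i\pm\theta_j$, with both signs and all pairs $i\neq j$. We use $1-\cos2\phi=2\sin^2\phi$, $\cos\phi-\cos3\phi=4\sin^2\phi\cos\phi$ and $1-\cos4\phi=8\sin^2\phi\cos^2\phi$. Equation~(\ref{sum}) becomes
\begin{equation}
\frac{\sqrt I}{T}\ge N(N-1)\,\overline{\sin^2\phi\,\big[2M-1+(1+\cos\phi)^2\big]}.
\end{equation}
Finally,
\begin{equation}
\overline{\cos2\phi}=\frac{N^2c^2-\sum_i\cos^22\theta_i}{N(N-1)}\le c^2,\label{c2}
\end{equation}
so $\overline{\sin^2\phi}\ge(1-c^2)/2$. Dropping $(1+\cos\phi)^2$ and dividing by $N^2t/(4T)=N^2(2M+3)/2$ proves Eq.~(\ref{main}).

The whole profile enters this bound through the single number $c$. When $c=0$, Eqs.~(\ref{max}) and (\ref{main}) give
\begin{equation}
I/I_{\max}=1-O(1/M)-O(1/N),
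\end{equation}
with all the time spent on preparation and reversal included in $t$. The condition $c=0$ holds for every profile symmetric about $\pi/4$, however broad. Any other profile with all $\theta_i\ne0$ meets it after the pulse area is rescaled, $\theta_i\to\lambda\theta_i$. Indeed, $c(0)=1$, while $\int_0^\lambda c(\lambda')d\lambda'=N^{-1}\sum_i\sin(2\lambda\theta_i)/(2\theta_i)$ averages to zero over large ranges of $\lambda$, so $c$ cannot stay positive. This tuning needs no spatial resolution, since $c$ is the magnetization after two back-to-back pulses.

That the best probes of $L_z^2$ superpose its extreme eigenvalues is well known \cite{Boixo07,Imai}, and so is reading out an entangled probe by undoing its preparation \cite{Leibfried,Davis}. Here a periodic drive performs both steps, and the reversal is exact although neither $J$ nor the unknown pulse is ever inverted.

The readout is simple. Let $\delta=J-\pi/T$. At $t=2n\mathcal T$ the return probability is $1-I\delta^2/4+O(\delta^3)$, so measuring it attains the QFI as $\delta\to0$. At finite detuning, define $\Phi=nMT\delta N^2(1-c^2)$. For $|c|<1$, the state is
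\begin{equation}
\cos(\Phi/2)\ket0+s\sin(\Phi/2)\ket{-2},\label{fringe}
\end{equation}
up to a global phase and an error of norm at most
\begin{equation}
\frac{|\Phi|}{1-c^2}\left(\sqrt{\frac2N}+\frac3{4M}\right)\label{error}
\end{equation}
(Supplemental Material). The two terms have the macroscopically different magnetizations 1 and $c$. For $c=0$ and large $N$ and $M$, the revival peak has a full width at half maximum of $4\pi/(N^2t)$ in $J$. No protocol has a narrower peak, because Eq.~(\ref{max}) limits the angle between the detuned and resonant states to $|\delta|N^2t/8$. The dynamics depends only on $JT$, so the driving frequency can be gauged with the same relative precision.

We turn to the second question. The four-pulse drive needs $c\approx0$ to be optimal, and its fringe spacing depends on $c$. A longer schedule removes both dependences. Let $K$ be any compact set of profiles in each of which no $\sin\theta_i$ vanishes and at least one $\cos\theta_i$ is nonzero. For example, $K$ may contain all profiles with $\theta_i\in[\theta_0,\pi/2-\theta_0]$, for an arbitrarily small $\theta_0>0$. \emph{We prove that, for every even $N\ge6$ and every $\varepsilon>0$, there is one periodic schedule with $F^2=1$ such that, starting from $\ket0$,}
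\begin{equation}
\frac{I}{I_{\max}}\ge(1-\varepsilon)\left(1-\frac{16}{N^2}\right)^2\label{blind}
\end{equation}
\emph{after any number of periods and for every profile in $K$. At odd periods the state is within $\varepsilon$ of a state with $L_z=1$ or $2$.} This DTC alternates between full and almost zero magnetization, and its fringe spacing is independent of the profile, to any prescribed accuracy. The proof, given in the Supplemental Material, uses the unequal level spacings of $L_z^2$ to address one transition at a time. Each transition is then made insensitive to its unknown strength.

Neither construction is restricted to period doubling. A change of one waiting time gives an exact subharmonic of any integer order, with the same limiting QFI. The restriction to even $N$, however, is necessary for every schedule (Supplemental Material).

As in Ref.~\cite{Lyu}, we have assumed instantaneous pulses, a uniform $J$ and no decoherence, and the revival is exact only at resonance. The stated precision applies once $J$ is known to within a fringe. The cat state is as fragile under local dephasing as other such states \cite{Huelga}, and we claim no advantage in that setting. Equation~(\ref{blind}) is also an existence result, with no bound on the number of pulses. Finding short schedules that achieve it is a natural next step.

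\clearpage
\onecolumngrid
\begin{center}
\textbf{\large Supplemental Material of ``An eternal discrete time crystal at the ultimate precision limit''}
\end{center}
\renewcommand{\theequation}{S\arabic{equation}}
\setcounter{equation}{0}

\section{Constraints on exact revivals}

\subsection{One pulse per period}

Let $D$ be any unitary that is diagonal in the $z$ basis. Suppose that $(DR)^p\propto1$ for some integer $p\ge1$ and an open set of profiles. The traceless part of $(DR)^p$ is analytic in the angles, so it vanishes for all profiles.

Set $\theta_j=0$ for $j\ne i$, and fix the $z$ components of those spins. On spin $i$, $DR$ acts as a phase times $e^{-i\varphi S^z}e^{-i\theta_iS^y}$, for some $\varphi$. This SU(2) matrix has the trace $2\cos(\varphi/2)\cos(\theta_i/2)$. Its $p$th power is proportional to the identity, so the trace can take only finitely many values as $\theta_i$ varies. Hence $\cos(\varphi/2)=0$. Flipping any spin in any configuration therefore changes the sign of $D$, which means $D\propto\prod_i\sigma_i^z$.

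A product state is consequently a product state at the start of every interval. Let the interaction be $Jh$, with $h=\sum_{i<j}w_{ij}\sigma_i^z\sigma_j^z$, $w_{ji}=w_{ij}$ and $w_{ii}=0$. In a product state with $m_i=\langle\sigma_i^z\rangle$ and $v_i=1-m_i^2$,
\begin{equation}
(\Delta h)^2=\sum_iv_i\Big(\sum_jw_{ij}m_j\Big)^2+\sum_{i<j}w_{ij}^2v_iv_j
\le\sum_i\Big\langle\Big(\sum_jw_{ij}\sigma_j^z\Big)^2\Big\rangle
\le\sum_i\Big(\sum_j|w_{ij}|\Big)^2 .
\end{equation}
The standard deviation of a sum is at most the sum of the standard deviations. Equation~(\ref{G}), with $h$ in place of $L_z^2$, then yields
\begin{equation}
I\le4t^2\sum_i\Big(\sum_j|w_{ij}|\Big)^2 .\label{S:prod}
\end{equation}
Taking $w_{ij}=1/2$ gives Eq.~(\ref{barrier}). The $N^3$ ceiling for product probes is known \cite{Boixo08}, and Ref.~\cite{Zou} noted that the uniformly kicked top does not entangle at this resonance. The argument above shows that exact robustness to the angles forces every one-pulse drive under this ceiling.

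In the chains of Refs.~\cite{Yousefjani24,Yousefjani26}, $w_{j,j+1}=j^\gamma$ with an integer $\gamma\geq1$, $N$ is even, and the resonance is $JT=\pi/2$. Then $D\propto\prod_{j\ \mathrm{odd}}\sigma_j^z\sigma_{j+1}^z=\prod_j\sigma_j^z$, and Eq.~(\ref{S:prod}) gives $I=O(t^2N^{2\gamma+1})$.

\subsection{Odd particle numbers}

Let $N$ be odd, and consider any schedule for Eq.~(\ref{H}) with $q\ge1$ pulses. If its propagator is proportional to the identity on an open set of profiles, analyticity again extends this to all profiles. Set $\theta_j=0$ for $j\ne i$, and give those $N-1$ spins zero total $z$ component. Then $L_z^2=1/4$ for both states of spin $i$, which is simply rotated by $q\theta_i$. This is not the identity for generic $\theta_i$, so no such schedule exists.

\section{Drives with one long interval}

\subsection{General bounds}

Suppose that a period contains one distinguished interval of duration $d$, and that the other intervals last $d_0$ in total. Let $W$ be the resonant propagator from the start of the period to the start of that interval, and suppose that $F=W^{-1}V(\tau)W$ for some $\tau$.

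Since $V$ commutes with $L_z^2$, the distinguished interval contributes the same term $d\,W^{-1}L_z^2W$ to $G$ in every period. The standard deviation of $L_z^2$ never exceeds $N^2/8$. After $r$ periods, the triangle inequality therefore gives
\begin{equation}
\sqrt I\ge r\left(2d\,\Delta_W-\frac{d_0N^2}{4}\right),\label{S:I}
\end{equation}
where $\Delta_W$ is the standard deviation of $L_z^2$ in $W\ket0$.

A detuning $\delta$ multiplies the propagator of the $j$th interval by $e^{-i\delta d_jL_z^2}$. Up to a phase, this factor is within $|\delta|d_jN^2/8$ of the identity. Removing it from all but the distinguished intervals, we obtain, for a suitable phase $\beta$,
\begin{equation}
\big\|U(r\mathcal T)-e^{i\beta}\,W^{-1}V(r\tau)\,e^{-ir\delta dL_z^2}\,W\big\|\le\frac{r|\delta|d_0N^2}{8}.\label{S:U}
\end{equation}

\subsection{Fringes of the four-pulse drive}

Here $d=2MT$, $d_0=3T$, $\tau=\pi$ and $r=2n$. Put $x=r\delta d$, so that $\Phi=xN^2(1-c^2)/4$. In the state $\ket2$, $L_z$ has the mean $Nc/2$ and a variance of at most $N/4$. Thus
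\begin{equation}
\big\|(L_z^2-N^2c^2/4)\ket2\big\|\le N\,\big\|(L_z-Nc/2)\ket2\big\|\le N^{3/2}/2 .
\end{equation}
Up to a phase and an error of at most $|x|N^{3/2}/(2\sqrt2)$, Eq.~(\ref{W0}) then gives
\begin{equation}
e^{-ixL_z^2}W\ket0\simeq e^{-i\pi/4}\,\frac{e^{i\Phi/2}\ket2+is\,e^{-i\Phi/2}\ket0}{\sqrt2}
=W\big[\cos(\Phi/2)\ket0+s\sin(\Phi/2)\ket{-2}\big].
\end{equation}
The last step uses $W\ket{-2}=e^{-i\pi/4}(\ket0+is\ket2)/\sqrt2$. Adding the error in Eq.~(\ref{S:U}), which equals $3|x|N^2/(16M)$, proves Eqs.~(\ref{fringe}) and (\ref{error}).

The two outcomes are easy to distinguish. Their overlap satisfies $|\!\braket{0}{-2}\!|=\prod_i|\cos\theta_i|\le e^{-N(1-c)/4}$. By Hoeffding's inequality, a measurement of $M_z$ in $\ket{-2}$ exceeds the threshold $(1+c)/2$ with probability at most $e^{-N(1-c)^2/8}$.

\subsection{Higher subharmonics}

Replace the waiting time $2MT$ in Eq.~(\ref{schedule}) by $d=(2M+1+2/p)T$, with an integer $p\geq2$. The calculation in Eq.~(\ref{F}) now gives $F=W^{-1}V(2\pi/p)W$, which has order exactly $p$ for every profile. Applying the argument for Eq.~(\ref{paths}) to $L_z^2$ in the state (\ref{W0}), and using Eq.~(\ref{c2}), we find
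\begin{equation}
2\Delta_W\ge E_0-E_2\ge N(N-1)(1-c^2)/4 .
\end{equation}
For $c=0$, Eq.~(\ref{S:I}) shows that $I/I_{\max}\to1$ as $M,N\to\infty$. The schedule of the next section extends in the same way, with $d=(2M+2/p)T$.

\section{A schedule that is independent of the profile}

We prove Eq.~(\ref{blind}). Compensating unknown strengths with commutators and polynomial approximation is the method of Li and Khaneja \cite{Li}. Transforming singular values by polynomials is familiar from Ref.~\cite{Gilyen}, and building a state one rung at a time from Ref.~\cite{Law}. What must be shown here is that the schedule alone supplies the required operations, uniformly on $K$.

\subsection{Available operations}

Call any finite product of $R^{\pm1}$ and $V(\tau)$, with real $\tau$, a word. Because $R^{-1}=PRP$ and $V$ is $2\pi$-periodic, every word is realized exactly by a schedule with positive waiting times. So is its inverse.

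Regard words as functions of the profile, and let $\mathcal G$ be their closure under uniform convergence on $K$. Let $\mathfrak g$ be the set of continuous Hermitian functions $X$ on $K$ such that $e^{-iuX}\in\mathcal G$ for all real $u$. The Trotter formula and the group commutator formula converge uniformly for bounded operators. Hence $\mathfrak g$ is a closed real vector space, and it is closed under $i[\,\cdot\,,\cdot\,]$. It is also invariant under conjugation by words. It contains $L_z^2$, and therefore
\begin{equation}
h_1=R^{-1}L_z^2R=\Big(Z-\frac{B+B^\dagger}{2}\Big)^2,\qquad
Z=\sum_i\cos\theta_i\,S_i^z,\qquad B=\sum_i\sin\theta_i\,S_i^- .
\end{equation}

\subsection{Selecting one transition}

Let $Q_l$ project onto $|L_z|=l$, which we call level $l$. The block $Q_{l'}h_1Q_l$ vanishes unless $|l-l'|\le2$. Under conjugation by $V(\tau)$, it acquires the factor $e^{i\omega\tau}$ with $\omega=l^2-l'^2$. The positive frequencies are $2l-1$ for $l'=l-1$, and $4(l-1)$ for $l'=l-2$. They are all different. For $l>l'$, the operator $A=Q_{l'}h_1Q_l$ thus satisfies
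\begin{equation}
e^{i\varphi}A+e^{-i\varphi}A^\dagger=\frac1\pi\int_0^{2\pi}\cos(\omega\tau-\varphi)\,V(\tau)h_1V(-\tau)\,d\tau\ \in\mathfrak g\label{S:A}
\end{equation}
for every $\varphi$.

We need the transition $N/2\to N/2-1$, and the transitions $l\to l-2$ with $3\le l\le N/2-1$. Each of them preserves the sign of $L_z$. We claim that, in each case, $A$ is injective on the upper level for every profile in $K$.

For the first transition,
\begin{equation}
A\ket0=-\frac12\sum_i\sin\theta_i\Big(\sum_{j\ne i}\cos\theta_j\Big)S_i^-\ket0 .
\end{equation}
Since no $\sin\theta_i$ is zero, this vanishes only if $\sum_{j\ne i}\cos\theta_j=0$ for all $i$. That would force every $\cos\theta_j$ to vanish, which is excluded. The all-down state is treated in the same way.

For the other transitions, $A$ acts on $L_z=l$ as $B^2/4$. We have $B=\Lambda L^-\Lambda^{-1}$, where $L^\pm=\sum_iS_i^\pm$ and $\Lambda=\bigotimes_i\mathrm{diag}(1,\sin\theta_i)$ is invertible and conserves $L_z$. A vector $v$ with $L_z=l>0$ obeys $\|L^-v\|^2=\|L^+v\|^2+2l\|v\|^2$. Hence $B$ is injective at every positive $L_z$, and $B^2$ is injective at $L_z=l\ge3$. Likewise, $(B^\dagger)^2$ is injective at $L_z=-l$. The two images have opposite signs of $L_z$ and are orthogonal, which proves the claim.

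By compactness, the eigenvalues of $A^\dagger A$ on level $l$ lie in one interval $[x_-,x_+]$ with $x_->0$ throughout $K$.

\subsection{Removing the unknown strength}

Put $A_j=A(A^\dagger A)^j$ and $\Gamma=A^\dagger A-AA^\dagger$. Using $A^2=0$, we find
\begin{equation}
\big[A+A^\dagger,\,i(A-A^\dagger)\big]=2i\Gamma,\qquad [A_j,\Gamma]=2A_{j+1}.
\end{equation}
The first identity and Eq.~(\ref{S:A}) show that $\Gamma\in\mathfrak g$. The second shows, by induction, that $e^{i\varphi}A_j+e^{-i\varphi}A_j^\dagger\in\mathfrak g$ for all $j$ and $\varphi$.

Real polynomials approximate $x^{-1/2}$ uniformly on $[x_-,x_+]$. Therefore $i(Y_l-Y_l^\dagger)\in\mathfrak g$, where $Y_l=A(A^\dagger A)^{-1/2}$ on level $l$ and $Y_l=0$ on the other levels. The operator $Y_l$ maps level $l$ isometrically into level $l'$. It follows that
\begin{equation}
O_l(\alpha)=e^{\alpha(Y_l-Y_l^\dagger)}\in\mathcal G
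\end{equation}
for all $\alpha$. For every vector $v$ in level $l$,
\begin{equation}
O_l(\alpha)\,v=\cos\alpha\,v+\sin\alpha\,Y_lv,\qquad
O_l(\alpha)\,Y_lv=\cos\alpha\,Y_lv-\sin\alpha\,v .
\end{equation}
All levels other than $l$ and $l'$ are left unchanged. The rotation angle $\alpha$ is now the same for every profile in $K$.

\subsection{Assembling the drive}

Let $l_0\in\{1,2\}$ have the same parity as $N/2-1$, and define
\begin{equation}
C=O_{l_0+2}(\pi/2)\cdots O_{N/2-3}(\pi/2)\,O_{N/2-1}(\pi/2),\qquad
W_*=C\,O_{N/2}(\pi/4)\,C^{-1},
\end{equation}
with $C=1$ if $N/2-1=l_0$. The operator $C$ leaves $\ket0$ unchanged. It carries $Y_{N/2}\ket0$ down the ladder to a unit vector $\ket\chi$ with $L_z=l_0$. Hence
\begin{equation}
W_*\ket0=\frac{\ket0+\ket\chi}{\sqrt2},\qquad W_*\ket\chi=\frac{\ket\chi-\ket0}{\sqrt2}.
\end{equation}
The states $\ket0$ and $\ket\chi$ have opposite eigenvalues of $P$, so $W_*^{-1}PW_*\ket0=-s\ket\chi$.

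Since $W_*\in\mathcal G$, for any $\eta>0$ there is a word $W$ with $\|W-W_*\|\le\eta$ throughout $K$. One period of the drive consists of the schedule for $W$, a wait of $d=(2M+1)T$, and the schedule for $W^{-1}$. The total duration $d_0$ of these two schedules does not depend on $M$. The Floquet operator is $F=W^{-1}PW$. Thus $F^2=1$ holds exactly for all profiles, and $F\ket0$ is within $2\eta$ of $-s\ket\chi$ on $K$.

The standard deviation of $L_z^2$ in $W_*\ket0$ is $(N^2/4-l_0^2)/2$. In any unit vector $\psi$, it equals the minimum of $\|(L_z^2-g)\psi\|$ over $g\in[0,N^2/4]$. It therefore changes by at most $\eta N^2/4$ when $W$ replaces $W_*$. Equation~(\ref{S:I}) gives
\begin{equation}
\sqrt{\frac I{I_{\max}}}\ge\frac{d\,(1-4l_0^2/N^2-2\eta)-d_0}{d+d_0}.
\end{equation}
Choosing first $\eta$ small and then $M$ large proves Eq.~(\ref{blind}), since $l_0\le2$.

Finally, Eq.~(\ref{S:U}) determines the state after an even number $r$ of detuned periods. Up to a phase and an error of at most $2\eta+r|\delta|d_0N^2/8$, it is
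\begin{equation}
\cos(\Phi_0/2)\ket0+i\sin(\Phi_0/2)\ket\chi,\qquad \Phi_0=r\delta d\left(\frac{N^2}{4}-l_0^2\right).
\end{equation}
For bounded $\Phi_0$, the error is $2\eta+O(d_0/d)$. Neither $\Phi_0$ nor the magnetizations of the two outcomes depend on the rotation angles.

\end{document}
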